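\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bG}{\mathbf G}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Signature, compact components and bounded orbits]{Signature, compact components and bounded orbits in character varieties of positive genus}
\author{Claude}
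\date{Autonomous unpublished manuscript}

\begin{abstract}
By comparing the signatures of two Hermitian forms, we prove that the relative character varieties of a surface of positive genus with boundary, in a connected noncompact semisimple linear Lie group, have no compact connected components. There is no condition on the boundary holonomy. Thus the compact components found by Benedetto--Goldman, Deroin--Tholozan and Tholozan--Toulisse belong to genus zero only. As an application, almost every representation of such a surface has an unbounded mapping class group orbit.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\Sigma$ be a compact connected oriented surface of genus $g$ with $n$ boundary components, and let $G$ be a connected semisimple linear Lie group which is not compact. Put $\Gamma=\pi_1(\Sigma)$. The character variety $\mf X(\Gamma,G)$ is the quotient of $\Hom(\Gamma,G)$ in which two representations are identified if the closures of their conjugacy classes meet. Let $\gamma_1,\dots,\gamma_n$ be the boundary loops. For $\mathbf c=(c_1,\dots,c_n)\in G^n$, the \emph{relative character variety} $\mf X_{\mathbf c}(\Sigma,G)$ consists of the classes $[\rho]$ such that, for each $j$, the closures of the conjugacy classes of $\rho(\gamma_j)$ and $c_j$ meet, see \cite[Definition 2.1]{TT}.

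Although $G$ is not compact, $\mf X_{\mathbf c}(\Sigma,G)$ may have compact connected components. Benedetto and Goldman \cite{BG} found one for the four-holed sphere and $\mathrm{SL}(2,\R)$, and Deroin and Tholozan \cite{DT} constructed them for $\mathrm{PSL}(2,\R)$ and spheres with any number $n\geq3$ of holes. Using parabolic Higgs bundles, Tholozan and Toulisse \cite{TT} obtained compact components containing Zariski dense representations for $\mathrm{SU}(p,q)$, $\mathrm{Sp}(2m,\R)$ and $\mathrm{SO}^*(2m)$, and Feng and Zhang \cite{FZ} treated $\mathrm{SO}_0(2,q)$. The classification of compact components is an open problem, and in all these examples the surface is a sphere, see \cite[\S1.4]{Maret}.

In positive genus the picture is understood for groups of $2\times2$ matrices. Mondello \cite{Mon} described the relative character varieties of $\mathrm{PSL}(2,\R)$. Biswas, Gupta, Mj and Whang \cite{BGMW} classified the bounded mapping class group orbits for $\mathrm{SL}(2,\C)$. Maret \cite{Maret} showed that a representation into $\mathrm{PSL}(2,\R)$ which is elliptic on all simple closed curves has bounded image when $g\geq1$. His argument uses that the commutator of two noncommuting elliptic elements is hyperbolic, which is false as soon as the maximal compact subgroup of $G$ is nonabelian. We settle the positive genus case for all $G$.

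\begin{thm}\label{thmA}
If $g\geq1$ and $n\geq1$, then for every $\mathbf c\in G^n$ the relative character variety $\mf X_{\mathbf c}(\Sigma,G)$ has no compact connected component.
\end{thm}

For surfaces without boundary we deduce the following.

\begin{cor}\label{corB}
If $\Sigma$ is closed of genus $g\geq2$, then no compact connected component of $\mf X(\Gamma,G)$ contains a representation with discrete centralizer. In particular, none contains a Zariski dense representation.
\end{cor}

In genus zero, the compact components of \cite{DT,TT} fill open subsets of $\Hom(\Gamma,G)$ as $\mathbf c$ varies, and all mapping class group orbits in these open sets are bounded in the character variety. For $n\geq 1$ we have $\Hom(\Gamma,G)=G^{2g+n-1}$, and we equip this space with Haar measure.

\begin{thm}\label{thmC}
If $g\geq1$ and $n\geq1$, then for almost every $\rho\in\Hom(\Gamma,G)$ the mapping class group orbit of $[\rho]$ is not relatively compact in $\mf X(\Gamma,G)$.
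\end{thm}

The proofs go as follows. A compact component persists when $\mathbf c$ is perturbed. By restricting to one handle, we get an open set of pairs $(a,b)\in G^2$ which stay bounded, up to conjugation, under all deformations preserving $[a,b]=aba^{-1}b^{-1}$. On this set $a$ has compact centralizer. It therefore rotates each root space $\mf g_\alpha$ of a compact Cartan subalgebra through an angle $2\pi\theta_\alpha\in[0,2\pi)$. Put $\varepsilon_\alpha=1$ for compact roots and $\varepsilon_\alpha=-1$ for noncompact roots. Suppose that a class function of $a$, with gradient $\eta$, has a local minimum at a generic level of the commutator map. Its Hessian is a difference of two indefinite Hermitian forms, and by comparing signatures we obtain
\begin{equation}\label{intro}
\sum_{\theta_\alpha<\tau}\varepsilon_\alpha\,\alpha(\eta)\geq0\qquad\text{for all }\tau\in(0,1),
\end{equation}
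see Proposition \ref{signature}. We apply this to $f_N(a)=\sum_\alpha\varepsilon_\alpha\theta_\alpha^{-N}$. For this function, integrating \eqref{intro} gives $|\eta|^2\leq0$. But for large $N$ the critical points of $f_N$ can be located, and they cannot be minima. This proves Theorem \ref{thmA}. For Theorem \ref{thmC} we show that a set of bounded orbits of positive measure would contain a whole component of a level set of the commutator map.

Section \ref{S1} reduces Theorem \ref{thmA} to a statement on the commutator map. In Section \ref{S2} we study the functions $f_N$, and in Section \ref{S3} we prove the inequality \eqref{intro}. Theorem \ref{thmA} and Corollary \ref{corB} are proved in Section \ref{S4}, and Theorem \ref{thmC} in Section \ref{S5}. The Appendix contains the calculation of a second variation.

\section{Character varieties and the commutator map}\label{S1}

In this section, we recall some facts on character varieties, and we associate to a compact component an open subset of $G^2$.

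\subsection{Character varieties}

Let $\Gamma$ be a finitely generated group and let $q:\Hom(\Gamma,G)\to\mf X(\Gamma,G)$ be the quotient map. We use the following results of real invariant theory, see \cite{RS,Par}.
\begin{itemize}
\item[(Q1)] The space $\mf X(\Gamma,G)$ is Hausdorff and locally compact.
\item[(Q2)] Each fiber of $q$ contains a unique closed $G$-orbit, and this orbit lies in the closure of every orbit in the fiber.
\item[(Q3)] The image under $q$ of a closed $G$-invariant set is closed.
\end{itemize}
A subset of $\Hom(\Gamma,G)$ is called \emph{bounded} if its image under $q$ is relatively compact. Restriction to a finitely generated subgroup, and projection to a quotient of $G$, induce continuous maps of character varieties. Hence they preserve boundedness. On a bounded set, each function $\rho\mapsto\tr\Ad\rho(\gamma)$ is bounded. We identify $G^2$ with the space of representations of a free group of rank two.

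\subsection{Fibers of the commutator map}

Let $\mf g$ be the Lie algebra of $G$, and let $\ell$ be the rank of $\mf g_\C$. For $a\in G$ we write $Z(a)$ for the centralizer and $\mf z(a)$ for its Lie algebra. We call $a$ \emph{regular} if $1$ is an eigenvalue of $\Ad a$ of algebraic multiplicity $\ell$. Such an element is semisimple, and its conjugacy class is closed.

Define $\mu:G^2\to G$ by $\mu(a,b)=[a,b]$. Its differential at $(a,b)$ is onto if and only if $\mf z(a)\cap\mf z(b)=0$, see \cite{Gol}. This holds outside a proper analytic subset, so preimages of null sets under $\mu$ are null. By Sard's theorem,
\begin{equation}\label{generic}
\text{for almost every $x\in G^2$, $\mu(x)$ is a regular element and a regular value of $\mu$.}
\end{equation}
The fibers of $\mu$ are semialgebraic. So they have finitely many connected components, and these are path connected. For $x\in G^2$, denote by $F(x)$ the component of $\mu^{-1}(\mu(x))$ containing $x$.

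\begin{lemma}\label{component}
Suppose that $c=\mu(x)$ is regular, and let $\mc O$ be its conjugacy class. Then $G\cdot F(x)$ is connected, open in $\mu^{-1}(\mc O)$, and closed in $G^2$. If $F(x)$ is bounded, then $q(G\cdot F(x))$ is compact.
\end{lemma}
\begin{proof}
We have $\mu^{-1}(\mc O)\cong G\times_{Z(c)}\mu^{-1}(c)$, and $Z(c)\cdot F(x)$ is a union of components of $\mu^{-1}(c)$. Hence $G\cdot F(x)$ is open and closed in the closed set $\mu^{-1}(\mc O)$. It is connected because $G$ is. The last assertion follows from (Q3).
\end{proof}

\begin{lemma}\label{factor}
Let $G_1$ be a simple factor of $\Ad G$, and let $x_1\in G_1^2$ be the image of $x\in G^2$. Then $F(x)$ projects onto $F(x_1)$.
\end{lemma}
\begin{proof}
The image of $F(x)$ is connected, so it lies in $F(x_1)$. Conversely, $G$ is a finite cover of $\Ad G=G_1\times G_2$. Lift a path in $F(x_1)$ starting at $x_1$ to a path starting at $x$, keeping the $G_2$-coordinates constant. The commutator takes finitely many values along the lift, so it is constant.
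\end{proof}

\subsection{Deformation of a compact component}

\begin{defn}
A \emph{trap} for $G$ is a nonempty open $G$-invariant set $U\subset G^2$ such that, for every $x\in U$, the set $F(x)$ is bounded and contained in $U$.
\end{defn}

\begin{prop}\label{trap}
Let $g\geq1$ and $n\geq1$. If $\mf X_{\mathbf c}(\Sigma,G)$ has a compact connected component, then every simple factor of $\Ad G$ has a trap.
\end{prop}
\begin{proof}
Write $\Gamma=\langle a_i,b_i,\gamma_j\mid\prod_i[a_i,b_i]\prod_j\gamma_j=1\rangle$. The space $\mf X_{\mathbf c}=\mf X_{\mathbf c}(\Sigma,G)$ is a fiber of the continuous map
\[
\beta:\mf X(\Gamma,G)\to\mf X(\Z,G)^n
\]
given by restriction to the boundary loops. In a locally compact Hausdorff space, a compact component is contained in a compact open subset. Let $Y\subset\mf X_{\mathbf c}$ be such a subset. Choose a relatively compact open set $O\supset Y$ in $\mf X(\Gamma,G)$ whose closure misses $\mf X_{\mathbf c}\setminus Y$. Its frontier $\partial O$ is compact and misses $\mf X_{\mathbf c}$. Hence
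\[
\mc U=\{\rho\in\Hom(\Gamma,G):\ q(\rho)\in O,\ \beta(q(\rho))\notin\beta(\partial O)\}
\]
is nonempty, open, $G$-invariant and bounded.

Let $\rho\in\mc U$ and $x=(\rho(a_1),\rho(b_1))$. Replace $x$ by an arbitrary point of $F(x)$, and keep the images of the other generators. This gives a connected set of representations on which $\beta\circ q$ is constant. Its image under $q$ misses $\partial O$, so the whole set lies in $\mc U$. Since $n\geq1$, the elements $a_1,b_1$ are part of a free basis of $\Gamma$, and the image $U$ of $\mc U$ in $G^2$ is open. Thus $U$ is a trap for $G$. By Lemma \ref{factor}, it projects to a trap for each simple factor of $\Ad G$.
\end{proof}

\section{Strongly elliptic elements}\label{S2}

In this section and the next one, $G$ is simple and noncompact. We define the functions $f_N$ and locate their critical points.

\subsection{Compact centralizers}

An element $a\in G$ is \emph{strongly elliptic} if $Z(a)$ is compact. Denote by $E$ the set of such elements, and by $r(a)$ the spectral radius of $\Ad a$. The following lemma is a form of the Krein--Gelfand--Lidskii criterion for strong stability of symplectic matrices, see \cite[Chapter I]{Eke}.

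\begin{lemma}\label{Krein}
If $r=1$ on a neighborhood of $a$, then $a\in E$.
\end{lemma}
\begin{proof}
Since $r(a)=1$, the real Jordan decomposition of $a$ is $a=a_e\exp M$, where $a_e$ lies in a compact subgroup and $M\in\mf z(a_e)$ is nilpotent. The group $Z(a_e)$ is reductive and contains $Z(a)$. Suppose that it is not compact. Then there is a nonzero $Y\in\mf z(a_e)$ such that $\ad Y$ is diagonalizable over $\R$ and $[Y,M]=2M$. Indeed, use the Cartan decomposition of $Z(a_e)$ if $M=0$, and the Jacobson--Morozov theorem otherwise. The operator $\Ad(ae^{sY})$ preserves the filtration of $\mf g$ by the eigenvalues of $\ad Y$. On the graded piece of eigenvalue $\kappa$ it acts as $e^{s\kappa}\Ad a_e$. So $r(ae^{sY})>1$ for all $s\neq0$, a contradiction.
\end{proof}

Let $a\in E$. Choose a maximal compact subgroup $K\ni a$, with Cartan decomposition $\mf g=\mf k\oplus\mf p$, and a maximal torus $T\subset K$ containing $a$. The operator $\Ad a$ fixes no nonzero vector of $\mf p$. Hence $a$ has a unique fixed point in $G/K$, so $K$ is unique. Moreover $\mf z(a)\subset\mf k$, so $\mf t$ is a Cartan subalgebra of $\mf g$. A simple real Lie algebra with a compact Cartan subalgebra has simple complexification. Thus the root system $\Delta$ of $(\mf g_\C,\mf t_\C)$ is irreducible.

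We regard the roots as real linear forms on $\mf t$, with $\ad X=2\pi i\alpha(X)$ on the root space $\mf g_\alpha$. Let $\langle\cdot,\cdot\rangle$ be the negative of the Killing form. It is positive definite on $\mf t$. Put $H(z,w)=\langle z,\bar w\rangle$ on $\mf g_\C$. This Hermitian form is $G$-invariant, the root spaces are $H$-orthogonal, and the sign of $H$ on $\mf g_\alpha$ is
\[
\varepsilon_\alpha=\begin{cases}1&\text{if }\mf g_\alpha\subset\mf k_\C,\\-1&\text{if }\mf g_\alpha\subset\mf p_\C.\end{cases}
\]
Since $\varepsilon_{-\alpha}=\varepsilon_\alpha$, one has
\begin{equation}\label{zero}
\sum_{\alpha\in\Delta}\varepsilon_\alpha\alpha=0.
\end{equation}
Define $\theta_\alpha=\theta_\alpha(a)\in[0,1)$ by $\Ad a=e^{2\pi i\theta_\alpha}$ on $\mf g_\alpha$. Then $\theta_\alpha\neq0$ whenever $\varepsilon_\alpha=-1$. For an integer $N\geq1$ set
\begin{equation}\label{fN}
f_N(a)=\sum_{\alpha\in\Delta}\varepsilon_\alpha\theta_\alpha^{-N}\in(-\infty,+\infty].
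\end{equation}
This depends only on the eigenvalues of $\Ad a$ on $\mf k$ and $\mf p$, so $f_N$ is a class function on $E$. It is finite exactly at the regular elements.

The map $\mf p\times K\to G$, $(w,k)\mapsto e^wke^{-w}$, is a local diffeomorphism at $(0,a)$. Therefore $E$ is open, and any sequence converging to $a$ is eventually conjugate to a sequence in $T$ converging to $a$. Formula \eqref{fN} is continuous on $T\cap E$, because $\theta_{-\alpha}\to0$ when $\theta_\alpha\to1$. Hence $f_N:E\to(-\infty,+\infty]$ is continuous. At a regular element $a$, the gradient $\eta_N(a)\in\mf t$ of $X\mapsto f_N(ae^X)$ at $X=0$ is given by
\begin{equation}\label{gradient}
\langle\eta_N(a),X\rangle=-N\sum_{\alpha\in\Delta}\varepsilon_\alpha\theta_\alpha^{-N-1}\alpha(X).
\end{equation}

\subsection{Critical points}

Let $a\in T$ be regular. A logarithm of $a$ lies in an open alcove, that is, a component of the complement of the hyperplanes $\alpha\in\Z$. Let $\alpha_0,\dots,\alpha_\ell\in\Delta$ be the inward pointing roots of its walls. We call them the \emph{wall roots} of $a$, and we write $\theta_i=\theta_{\alpha_i}$ and $\varepsilon_i=\varepsilon_{\alpha_i}$. We use the following standard facts, see \cite[Chapter VI, \S2]{Bou}. Up to scale, the wall roots satisfy exactly one linear relation $\sum n_i\alpha_i=0$. The $n_i$ can be taken to be positive integers with
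\begin{equation}\label{marks}
\sum_i n_i=h,\qquad\sum_i n_i\theta_i=1,
\end{equation}
where $h$ is the Coxeter number. If $\alpha$ is not a wall root, then $\theta_\alpha$ is a sum of at least two of the $\theta_i$, with repetitions allowed.

Put $m(a)=\min_\alpha\theta_\alpha=\min_i\theta_i$. By \eqref{marks}, $m(a)\leq1/h$, and equality implies $(\Ad a)^h=1$. Let $E'\subset E$ be the set of regular elements whose wall roots all satisfy $\varepsilon_i=-1$.

\begin{lemma}\label{clopen}
The set $E'$ is open and closed in $E$.
\end{lemma}
\begin{proof}
It suffices to work in $T\cap E$. The wall roots are locally constant on the regular set, so $E'$ is open. Let $a_k\in T\cap E'$ converge to $a\in T\cap E$. Each $m(a_k)$ is the angle of a root with $\varepsilon_\alpha=-1$, so these numbers are bounded away from zero. Hence $a$ is regular, and it has the same wall roots as $a_k$ for large $k$.
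\end{proof}

\begin{lemma}\label{critical}
There is $N_0$, depending only on $\Delta$, with the following property. If $N\geq N_0$, $a\in E$ is regular and $\eta_N(a)=0$, then
\[
a\in E'\qquad\text{and}\qquad f_N(a)\geq-2|\Delta|\,h^{N+1}.
\]
\end{lemma}
\begin{proof}
Write $m=m(a)$ and $y_i=\varepsilon_i(m/\theta_i)^{N+1}$, so that $\max_i|y_i|=1$. The roots which are not wall roots have $\theta_\alpha\geq2m$. Thus \eqref{gradient} gives
\[
\sum_iy_i\alpha_i=O(2^{-N}).
\]
The kernel of $y\mapsto\sum y_i\alpha_i$ is spanned by $(n_0,\dots,n_\ell)$, and there are only finitely many possible sets of wall roots. So for $N\geq N_0$ there is $s\in\R$ with $|y_i-sn_i|\leq1/(4h)$ for all $i$. From $\max|y_i|=1$ and $n_i\leq h$ we get $|s|\geq3/(4h)$. Therefore all the $y_i$ have the same sign, and $|y_i|\geq1/(2h)$.

The root spaces $\mf g_{\pm\alpha_i}$ generate $\mf g_\C$, and $\mf g\neq\mf k$. So the common sign is $-1$, which means that $a\in E'$. Finally $\theta_i\leq(2h)^{1/(N+1)}m$, and \eqref{marks} gives $m^{-1}\leq h(2h)^{1/(N+1)}$. It follows that $f_N(a)\geq-|\Delta|m^{-N}\geq-2|\Delta|h^{N+1}$.
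\end{proof}

\section{A signature inequality}\label{S3}

In this section, we compute the Hessian of a class function of $a$ on a fiber of $\mu$, and we deduce the inequality \eqref{intro}.

Let $a\in E$ be regular, so that $\mf z(a)=\mf t$. Denote by $v_{\mf t}$ the orthogonal projection of $v\in\mf g$ to $\mf t$. The map $\mf t^\perp\times\mf t\to G$, $(w,X)\mapsto e^wae^Xe^{-w}$, is a local diffeomorphism at the origin. So for small $v\in\mf g$ we can write
\begin{equation}\label{normal}
ae^v=e^{w(v)}\,ae^{X(v)}\,e^{-w(v)},\qquad X(v)=v_{\mf t}+X_2(v)+O(|v|^3),
\end{equation}
where $w$ and $X$ are smooth, $w(0)=0$, and $X_2$ is quadratic. For $z=\sum_\alpha z_\alpha$ with $z_\alpha\in\mf g_\alpha$, define the Hermitian form
\[
Q(z)=\sum_\alpha\cot(\pi\theta_\alpha)\,H(z_\alpha,z_\alpha).
\]
The next lemma is proved in the Appendix.

\begin{lemma}\label{second}
Let $\xi\in\mf t$, let $\lambda\neq0$ be real, and let $z\in\bigoplus_{\alpha(\xi)=\lambda}\mf g_\alpha$. Then
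\[
\langle\xi,X_2(z+\bar z)\rangle=\pi\lambda\,Q(z).
\]
\end{lemma}

\begin{prop}\label{signature}
Let $(a,b)\in G^2$, with $a\in E$ regular and $\mf z(a)\cap\mf z(b)=0$. Let $f$ be a class function, smooth near $a$, and let $\eta\in\mf t$ be the gradient of $X\mapsto f(ae^X)$ at $0$. If $(a',b')\mapsto f(a')$ has a local minimum at $(a,b)$ on the fiber $\mu^{-1}([a,b])$, then
\begin{equation}\label{ineq}
\sum_{\theta_\alpha<\tau}\varepsilon_\alpha\,\alpha(\eta)\geq0\qquad\text{for all }\tau\in(0,1).
\end{equation}
\end{prop}
\begin{proof}
Put $B=\Ad b$. For small $v\in\mf g$, consider the constraint
\begin{equation}\label{constraint}
X(v)-X(B^{-1}v)=0.
\end{equation}
Suppose that it holds, and set $b_v=b\,e^{w(B^{-1}v)}e^{-w(v)}$. By \eqref{normal},
\[
b_v(ae^v)b_v^{-1}=b\,ae^{B^{-1}v}\,b^{-1}=bab^{-1}e^v.
\]
Hence $[ae^v,b_v]=[a,b]$. Since $b_v\to b$ as $v\to0$, the function $v\mapsto f(ae^{X(v)})$ has a local minimum at $v=0$ subject to \eqref{constraint}.

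The differential of the constraint is $v\mapsto v_{\mf t}-(B^{-1}v)_{\mf t}$. A vector of $\mf t$ orthogonal to its image is fixed by $B$, so it lies in $\mf z(a)\cap\mf z(b)=0$. The constraint is therefore a submersion at $0$, and there is a Lagrange multiplier $\xi\in\mf t$ such that
\[
L(v)=f(ae^{X(v)})+\langle\xi,X(v)-X(B^{-1}v)\rangle
\]
has a critical point at $0$. Moreover the quadratic part of $L$ is nonnegative on the kernel of the differential of the constraint. The equation $dL(0)=0$ reads
\[
\Xi:=\eta+\xi=B\xi.
\]
Note that both $\xi$ and $\Xi$ lie in $\mf t$. For real $\lambda\neq0$, let $V_\lambda\subset\mf g_\C$ be the eigenspace of $\ad\Xi$ with eigenvalue $2\pi i\lambda$. Then
\begin{equation}\label{twobases}
V_\lambda=\bigoplus_{\alpha(\Xi)=\lambda}\mf g_\alpha,\qquad B^{-1}V_\lambda=\bigoplus_{\alpha(\xi)=\lambda}\mf g_\alpha.
\end{equation}
Take $z\in V_\lambda$ and $v=z+\bar z$. By \eqref{twobases}, $v_{\mf t}=(B^{-1}v)_{\mf t}=0$. So $v$ is tangent to the constraint, and the value at $v$ of the quadratic part of $L$ is $\langle\Xi,X_2(v)\rangle-\langle\xi,X_2(B^{-1}v)\rangle$. From Lemma \ref{second} we obtain
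\begin{equation}\label{forms}
\lambda\,\bigl(Q(z)-Q(B^{-1}z)\bigr)\geq0\qquad\text{for all }z\in V_\lambda.
\end{equation}

Now let $\tau\in(0,1)$ be different from all the $\theta_\alpha$. Consider on $V_\lambda$ the two Hermitian forms
\[
Q-\cot(\pi\tau)H\qquad\text{and}\qquad Q\circ B^{-1}-\cot(\pi\tau)H.
\]
The cotangent is decreasing on $(0,\pi)$, and $B$ preserves $H$. So by \eqref{twobases} their signatures are
\[
\sigma_\lambda=\sum_{\alpha(\Xi)=\lambda}\varepsilon_\alpha\sgn(\tau-\theta_\alpha),\qquad
\sigma'_\lambda=\sum_{\alpha(\xi)=\lambda}\varepsilon_\alpha\sgn(\tau-\theta_\alpha).
\]
Adding a nonnegative form does not decrease the signature. Thus \eqref{forms} gives $\lambda(\sigma_\lambda-\sigma'_\lambda)\geq0$. Summing over $\lambda$ and using \eqref{zero}, we get
\[
0\leq\sum_{\alpha\in\Delta}\varepsilon_\alpha\sgn(\tau-\theta_\alpha)\,\alpha(\Xi-\xi)=2\sum_{\theta_\alpha<\tau}\varepsilon_\alpha\,\alpha(\eta).
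\]
The last sum is left continuous in $\tau$, so \eqref{ineq} holds for all $\tau$.
\end{proof}

\begin{rem}
The form in \eqref{forms} is built from the Cayley transforms of $\Ad a$ and $\Ad(ba^{-1}b^{-1})$ on $V_\lambda$. Such forms are familiar from Meyer's signature cocycle \cite{Mey}. Here the flat Hermitian bundle is $(V_\lambda,H)$, over the pair of pants obtained by cutting the handle along $a$.
\end{rem}

\begin{cor}\label{vanishing}
Under the assumptions of Proposition \ref{signature} with $f=f_N$, one has $\eta_N(a)=0$.
\end{cor}
\begin{proof}
Write $\eta=\eta_N(a)$. Multiply \eqref{ineq} by $(N+1)\tau^{-N-2}$ and integrate over $(0,1)$. By \eqref{zero} and \eqref{gradient},
\[
0\leq\sum_\alpha\varepsilon_\alpha(\theta_\alpha^{-N-1}-1)\,\alpha(\eta)=-\frac1N\langle\eta,\eta\rangle.\qedhere
\]
\end{proof}

\section{Compact components}\label{S4}

In this section, we show that traps do not exist, and we prove Theorem \ref{thmA} and Corollary \ref{corB}.

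\subsection{Surfaces with boundary}

\begin{thm}\label{notrap}
A connected noncompact simple linear Lie group has no trap.
\end{thm}
\begin{proof}
Suppose that $U\subset G^2$ is a trap.

We first claim that $a\in E$ for every $(a,b)\in U$. If $r(a)>1$, write the hyperbolic part of $a$ as $e^Y$. Then $Y\in\mf z(a)$, and $\ad Y$ is diagonalizable over $\R$ with largest eigenvalue $\kappa>0$. Let $\Pi$ be the spectral projection for $\kappa$. The analytic function $b\mapsto\tr(\Ad(b)\Pi)$ is nonzero at $b=1$. So after a small change of $b$, staying in $U$, it is nonzero at $b$. The path $(a,be^{sY})$ lies in $F(a,b)$, and $\tr\Ad(be^{sY})$ is unbounded as $s\to+\infty$. This contradicts the definition of a trap. Hence $r(a)=1$ on $U$. Since $U$ is open, the claim follows from Lemma \ref{Krein}.

By \eqref{generic}, we can choose $x_0=(a_0,b_0)\in U$ such that $\mu(x_0)$ is a regular element and a regular value of $\mu$, $a_0$ is regular, and $(\Ad a_0)^h\neq1$. Then $m_0:=m(a_0)<1/h$. Put $\mc C=G\cdot F(x_0)\subset U$. By Lemma \ref{component}, $\mc C$ is connected and closed, and $q(\mc C)$ is compact. Every $(a,b)\in\mc C$ satisfies $a\in E$ and $\mf z(a)\cap\mf z(b)=0$.

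Fix $N\geq N_0$. We show that $(a,b)\mapsto f_N(a)$ attains its infimum on $\mc C$. For $t$ larger than the infimum, the set $\mc C_t=\{(a,b)\in\mc C:f_N(a)\leq t\}$ is nonempty, closed and $G$-invariant. By (Q3) and compactness, the nested sets $q(\mc C_t)$ have a common point. By (Q2), the closed orbit over this point lies in every $\mc C_t$. Let $(a,b)$ be a point of this orbit.

Since $f_N(a)\leq f_N(a_0)<\infty$, the element $a$ is regular. The set $\mc C$ contains a neighborhood of $(a,b)$ in its fiber, so Corollary \ref{vanishing} gives $\eta_N(a)=0$. By Lemma \ref{critical}, $a\in E'$. As $\mc C$ is connected, Lemma \ref{clopen} shows that $a_0\in E'$ as well. Thus the wall roots of $a_0$ all contribute negatively to $f_N(a_0)$, while the other roots have $\theta_\alpha(a_0)\geq2m_0$. Using Lemma \ref{critical} again, we obtain
\[
-2|\Delta|\,h^{N+1}\leq f_N(a)\leq f_N(a_0)\leq-\bigl(1-2^{-N}|\Delta|\bigr)\,m_0^{-N}.
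\]
Since $m_0^{-1}>h$, this is impossible for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Apply Proposition \ref{trap} and Theorem \ref{notrap} to a noncompact simple factor of $\Ad G$.
\end{proof}

\begin{rem}
If each $c_j$ is regular or has compact centralizer, then $\mf X_{\mathbf c}(\Sigma,G)$ is defined by the condition that $\rho(\gamma_j)$ is conjugate to $c_j$. For other boundary values, this stricter condition can cut out isolated points. For instance, the pairs in $\mathrm{PSL}(2,\C)$ whose lifts anticommute form a single conjugacy class, which is isolated among commuting pairs. The same example shows that Corollary \ref{corB} fails for the closed torus.
\end{rem}

\subsection{Closed surfaces}

We return to a general semisimple noncompact $G$.

\begin{cor}\label{unbounded}
If $x\in G^2$ and $\mu(x)$ is regular, then $F(x)$ is not bounded.
\end{cor}
\begin{proof}
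Let $\mc O$ be the conjugacy class of $\mu(x)$. If the closure of the conjugacy class of an element meets $\mc O$, then this element is regular, so it belongs to $\mc O$. Hence $q(\mu^{-1}(\mc O))$ is a relative character variety of the one-holed torus. By Lemma \ref{component}, the set $G\cdot F(x)$ and its complement in $\mu^{-1}(\mc O)$ are closed and invariant. By (Q2) and (Q3), their images are disjoint and closed. So $q(G\cdot F(x))$ is a connected component. If $F(x)$ were bounded, this component would be compact, contrary to Theorem \ref{thmA}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
Let $\rho$ have discrete centralizer, and let $\bG$ be the adjoint group of $\mf g_\C$. The relation $\prod_i[a_i,b_i]=1$ is submersive at $\rho$, see \cite{Gol}. So $\Ad\rho$ is a smooth point of $\Hom(\Gamma,\bG)$, and every neighborhood of $\rho$ in the manifold of real deformations has Zariski dense image in the irreducible component $\mc Z$ through $\Ad\rho$.

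Lifting the generators to the simply connected cover $\widetilde\bG$ and taking the product of commutators defines a locally constant map $\Hom(\Gamma,\bG)\to\pi_1(\bG)$. Every element of $\widetilde\bG$ is a commutator \cite{Ree}. As $g\geq2$, each level set of this map therefore projects onto $\bG^2$ by restriction to $a_1,b_1$. By a theorem of Li \cite{Li}, $\Hom(\Gamma,\bG)$ has exactly $|\pi_1(\bG)|$ irreducible components. These must be the level sets. Hence $[a_1,b_1]$ has regular image on a nonempty Zariski open subset of $\mc Z$.

It follows that the component of $\rho$ in $\Hom(\Gamma,G)$ contains a representation $\rho'$ for which $x=(\rho'(a_1),\rho'(b_1))$ has regular commutator. By varying $x$ in $F(x)$ and using Corollary \ref{unbounded}, we see that this component is not bounded.
\end{proof}

\section{Bounded mapping class group orbits}\label{S5}

In this section, we prove Theorem \ref{thmC}. The passage from Dehn twists to twist flows is the one used by Goldman \cite{Gol2} and by Pickrell and Xia \cite{PX} for compact groups.

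\subsection{Twist flows}

Let $\Lambda$ be the group generated by the two Dehn twists
\[
(a,b)\mapsto(a,ba),\qquad(a,b)\mapsto(ab,b).
\]
It preserves $\mu$ and Haar measure. Let $\bG$ be a simply connected complex semisimple group of dimension $d$, and let $G_u$ be a compact real form. We use the following theorem \cite[Theorem 2.1.4]{PX}.
\begin{itemize}
\item[(PX)] A $\Lambda$-invariant function in $L^2(G_u^2)$ is, for almost every $c\in G_u$, almost everywhere constant on each connected component of $\mu^{-1}(c)\cap G_u^2$.
\end{itemize}
For each conjugation-equivariant polynomial map $\psi:\bG\to\operatorname{Lie}\bG$, consider the flows
\begin{equation}\label{flows}
(a,b)\mapsto(a,be^{s\psi(a)}),\qquad(a,b)\mapsto(ae^{s\psi(b)},b).
\end{equation}
They preserve $\mu$, because $\psi(a)\in\mf z(a)$. If $a\in\bG$ is regular, then $Z(a)$ is a maximal torus, and the vectors $\psi(a)$ fill its Lie algebra; the gradients of the fundamental characters already span it, see \cite{St}. Let $\mf L$ be the complex Lie algebra of polynomial vector fields on $\bG^2$ generated by the flows \eqref{flows} and their $\Lambda$-conjugates. The set
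\[
D=\{x\in\bG^2:\dim\mf L(x)<d\}
\]
is Zariski closed and $\Lambda$-invariant.

\begin{lemma}\label{transitive}
One has $D\neq\bG^2$. Moreover, there is a nonzero polynomial $R$ on $\bG^2$ which vanishes on all components of $D$ of codimension one, and whose differential vanishes on $\ker d\mu$ at every point where $\mu$ is a submersion.
\end{lemma}
\begin{proof}
Apply (PX) to the indicator functions of the $\Lambda$-saturations of a countable base of open sets. We find a point $x\in G_u^2$ with regular coordinates, such that $\Lambda x$ is dense in a component of a smooth fiber of $\mu|_{G_u^2}$. The Zariski closure of $\Lambda x$ then has dimension at least $d$.

Put $W_0=\{x\}$. Let $W_{k+1}$ be the Zariski closure of the set of points $(a,bt)$ with $t\in Z(a)$ if $k$ is even, and of the points $(at,b)$ with $t\in Z(b)$ if $k$ is odd. Here $(a,b)$ runs over the points of $W_k$ with regular coordinates. The varieties $W_k$ are irreducible and increasing, so they stabilize. The limit $W$ is $\Lambda$-invariant, hence $\dim W\geq d$. By induction on $k$, the orbit of $x$ under the flows contains a nonempty Zariski open subset of $W_k$. By Nagano's theorem \cite{Nag}, this orbit is an immersed manifold of dimension $\dim\mf L(x)$. Therefore $x\notin D$.

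The ring $\C[\bG^2]$ is factorial and its units are constants. Let $P$ be a reduced equation of the union of the codimension one components of $D$, with $P=1$ if there are none. Each element of $\Lambda$ multiplies $P$ by a constant. This constant has modulus one, since $\Lambda$ preserves the compact Zariski dense set $G_u^2$. Let $R$ be the polynomial which equals $|P|^2$ on $G_u^2$. It is divisible by $P$ and is $\Lambda$-invariant. Let $\omega$ be an invariant holomorphic volume form on $\bG$. By (PX) and continuity, $dR\wedge\mu^*\omega$ vanishes on $G_u^2$, and so on all of $\bG^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}

Restrict to the first handle, and project to a noncompact simple factor $G_1$ of $\Ad G$. It suffices to show that the pairs in $G_1^2$ with bounded $\Lambda$-orbit form a null set. We may now replace $G$ by $\bG(\R)$, where $\bG$ is the simply connected algebraic group over $\R$ with the same Lie algebra as $G_1$. This group is a connected finite cover of $G_1$.

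Suppose that the assertion is false. Exhaust the character variety of $G_1^2$ by compact sets. For one of them, the set of $x\in G^2$ whose whole $\Lambda$-orbit projects into it has positive measure. This set is closed and $\Lambda$-invariant. Let $S$ be the support of the restriction of Haar measure to it. Then $S$ is closed, $\Lambda$-invariant and of positive measure, its subsets of full measure are dense in it, and its image in $G_1^2$ is bounded.

If $r(a)>1$, then the sequence $\tr\Ad(a^k)$, $k\geq1$, is unbounded. The operators $M$ for which $\tr(M\Ad(a^k))$ is bounded thus form a linear subspace which does not contain the identity. So $\tr\Ad(ba^k)$ is unbounded for almost every $b$. Hence $r(a)=1$ for almost every $(a,b)\in S$. Also, almost every $a\in G$ is regular and generates a Zariski dense subgroup of a maximal torus of $\bG$. If in addition $r(a)=1$, the closure of $\langle a\rangle$ in $G$ is compact and contains $\exp\mf z(a)$. It follows that $(a,be^u)\in S$ for almost every $(a,b)\in S$ and all $u\in\mf z(a)$. The same holds with the roles of $a$ and $b$ exchanged. By continuity, $S$ is invariant under the flows \eqref{flows} with $s$ real and $\psi$ defined over $\R$, and under their $\Lambda$-conjugates. These flows generate a real form of $\mf L$.

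Let $D_2$ be the union of the components of $D$ of codimension at least two. Its real points form a semialgebraic set of dimension at most $2d-2$. So for almost every $c\in G$ it meets $\mu^{-1}(c)$ in dimension at most $d-2$. By \eqref{generic} and Lemma \ref{transitive}, we can choose $x\in S\setminus D$ with $R(x)\neq0$, such that $c=\mu(x)$ has this property and is a regular element and a regular value of $\mu$.

Then $F(x)$ is a connected manifold of dimension $d$, on which $R$ is a nonzero constant. Hence $F(x)\setminus D=F(x)\setminus D_2$, and this set is connected and dense in $F(x)$. At each of its points, the real vector fields in $\mf L$ span the tangent space of $F(x)$. By Chow's theorem, it is contained in a single orbit of the real flows. Thus $F(x)\subset S$. By Lemma \ref{factor}, the image $x_1\in G_1^2$ of $x$ has $F(x_1)$ bounded. This contradicts Corollary \ref{unbounded}. \qed

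\begin{rem}
We do not classify the bounded orbits in the exceptional null set. Our argument also needs boundedness in order to minimize $f_N$. It does not decide whether the representations which are elliptic on all simple closed curves form a null set in positive genus.
\end{rem}

\section{Appendix}

Here we prove Lemma \ref{second}. Put $A=\Ad a$ and $v=z+\bar z$, so that $v_{\mf t}=0$. Equation \eqref{normal} can be written as
\[
e^{A^{-1}w}\,e^X\,e^{-w}=e^v.
\]
Expand $w=w_1+w_2+\cdots$ in powers of $v$. By the Baker--Campbell--Hausdorff formula, the terms of order one and two give
\[
(A^{-1}-1)w_1=v,\qquad(A^{-1}-1)w_2+X_2-\tfrac12[A^{-1}w_1,w_1]=0.
\]
Pairing the second equation with $\xi\in\mf t$, we get
\[
\langle\xi,X_2\rangle=\tfrac12\langle[\xi,A^{-1}w_1],w_1\rangle.
\]
From the first equation, $w_1=u+\bar u$, where $u=\sum_\alpha u_\alpha$ and $u_\alpha=z_\alpha/(e^{-2\pi i\theta_\alpha}-1)$. All the roots which occur in $u$ satisfy $\alpha(\xi)=\lambda\neq0$. So no two of them are opposite, and $\langle u_\alpha,u_{\alpha'}\rangle=0$ for any two of them. Hence
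\begin{align*}
\langle\xi,X_2\rangle
&=\operatorname{Re}\sum_\alpha2\pi i\lambda\,e^{-2\pi i\theta_\alpha}H(u_\alpha,u_\alpha)\\
&=2\pi\lambda\sum_\alpha\frac{\sin(2\pi\theta_\alpha)}{4\sin^2(\pi\theta_\alpha)}\,H(z_\alpha,z_\alpha)
=\pi\lambda\,Q(z).
\end{align*}

\end{document}
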